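\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\Vor}{Vor}
\renewcommand{\epsilon}{\varepsilon}

\title{Subpolynomial Update Time for the\\ Dynamic Largest Empty Disk Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic data structure which maintains, under insertions and deletions of points in the plane, the largest empty disk centered in a fixed triangle (or any fixed polygon of constant size). The answer is exact and the amortized update time is $2^{O(\sqrt{\log n\log\log n})}=n^{o(1)}$, in the Word RAM model with $O(\log n)$-bit coordinates. The best previous bound was $O(n^{11/12+\epsilon})$ [Chan, DCG 2020], or $O(n^{7/8+\epsilon})$ with insertions only [Chan, SICOMP 2003]. We get the same bound for testing whether a dynamic set of congruent disks covers a fixed region. In contrast, Dallant and Iacono gave conditional polynomial lower bounds when the region is part of the query or the disks have different sizes, and we give one when the region is the convex hull of the points. Our structure combines a monotonicity property of $\alpha$-hulls with a caching scheme in which only insertions need to be analyzed. The caching scheme alone maintains the area of a union of axis-aligned unit squares in polylogarithmic amortized time.
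\end{abstract}

\section{Introduction}

In 1975, Shamos and Hoey \cite{SH75} brought Voronoi diagrams into the design of algorithms. One of their applications was the largest empty disk problem: given a set $S$ of $n$ points in the plane and a region $B$, find the point of $B$ farthest from $S$. When $B$ is a triangle or the convex hull of $S$, this takes $O(n\log n)$ time \cite{SH75,Tou83}.

Many of their other applications now have fast dynamic solutions. Nearest neighbors, closest pairs and Euclidean minimum spanning trees can all be maintained in polylogarithmic amortized time \cite{Epp95,Chan10,Chan20}. The largest empty disk has been an exception. It is a maximum over the vertices of the Voronoi diagram, one update can replace $\Theta(n)$ of these vertices, and the answers for two sets say little about the answer for their union. For a fixed triangle $B$, Chan \cite{Chan03} obtained $O(n^{7/8+\epsilon})$ update time when each deletion time is announced at insertion. He later obtained $O(n^{11/12+\epsilon})$ in the fully-dynamic setting \cite{Chan20}. To our knowledge, no better bound has been published.

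Dallant and Iacono \cite{DI21} investigated why such global measures are slow to maintain. Using the Multiphase problem of P\u{a}tra\c{s}cu \cite{Pat10}, they derived $n^{1/2-o(1)}$ lower bounds for many of them from the Online Matrix-Vector Multiplication (OMv) conjecture \cite{HKNS15}.\footnote{They also derived bounds from the 3SUM, APSP and Exact Triangle conjectures, which have since been refuted by Alman and Vassilevska Williams \cite{AV26}.} Their list contains three relatives of our problem: the largest empty disk centered in a query rectangle, the largest empty disk among disks, and covering a rectangle with disks. The upper bounds they record for these are the same as for Chan's problem. Their reductions do not apply to that problem itself, where the region is fixed and the obstacles are points.

In this work we show that it has no polynomial lower bound: it can be solved with $n^{o(1)}$ update time. The proof uses the fact that the optimum is a local maximum of the distance to $S$. Unlike general Voronoi vertices, local maxima at a given place and scale lie along a constant number of curves, apart from a constant number of exceptions. We maintain the best point of such a curve without storing the curve.

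\subsection{Setting and computational model}

Our model is the Word RAM with $\Theta(\log n)$-bit words, as in \cite{DI21}. The data structure starts empty, $n$ bounds the number of objects present at any time, and input coordinates are integers in $\{0,\dots,U\}$ with $U=n^{O(1)}$. All algorithms are deterministic. We write $d(c,S)$ for the distance from $c$ to the closest point of $S$, and set
\[\tau=2^{\sqrt{\log n\log\log n}}.\]
A rational number is \emph{short} if its numerator and denominator are $n^{O(1)}$. We use three known results.

\begin{fact}[\cite{Chan10,Chan20}]\label{fact:nn}
A planar point set can be maintained deterministically in near-linear space, with $O(\log^4 n)$ amortized update time, so that a nearest neighbor of any query point can be found with $O(\log^2 n)$ operations.
\end{fact}

Degenerate inputs are handled by symbolic perturbation, and ties may be broken arbitrarily. Our query points have $\polylog n$ bits, so a query takes $\polylog n$ time.

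\begin{fact}[Separation, see \cite{BFMS00}]\label{fact:sep}
An expression of constant size, built from short rationals by arithmetic operations and square roots, is either zero or at least $n^{-O(1)}$ in absolute value.
\end{fact}

\begin{fact}[\cite{GLS88}]\label{fact:lp}
Consider a polytope in fixed dimension, defined by inequalities with short coefficients and given by a separation oracle. With $\polylog n$ time and oracle calls, we can find a vertex maximizing a given linear function with $\polylog n$-bit coefficients, or report that the polytope is empty.
\end{fact}

Some intermediate values are computed approximately, and the exact answer is recovered at the end. For this we fix a sufficiently small power of two $\eta=n^{-\Theta(1)}$, and call the odd multiples of $\eta$ \emph{grid values}. The point sets we work with have a common denominator $n^{O(1)}$ which does not depend on $\eta$. By comparing denominators, we may thus assume that no circle through three of their points has a grid value as its radius or as the abscissa of its center.

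\subsection{Main results}

\begin{table}[t]
\centering\small
\begin{tabular}{lcc}
\toprule
\textbf{Problem} & \textbf{Previous} & \textbf{New}\\
\midrule
Largest Empty Disk in a Fixed Region [\S\ref{sec:main}] & $O(n^{11/12+\epsilon})$ \cite{Chan20} & $2^{O(\sqrt{\log n\log\log n})}$\\
Covering with Congruent Disks [\S\ref{sec:cover}] & $O(n^{11/12+\epsilon})$ \cite{Chan20} & $2^{O(\sqrt{\log n\log\log n})}$\\
Klee's Measure Problem with Unit Squares [\S\ref{sec:klee}] & $O(\sqrt n\log n)$ \cite{YFHS11} & $\polylog n$\\
\midrule
Largest Empty Disk in the Convex Hull [\S\ref{sec:hull}] & & $\Omega(n^{1/2-o(1)})$ from OMv\\
\bottomrule
\end{tabular}
\caption{Amortized update times in the fully-dynamic setting. The previous bounds are the best we are aware of. They also hold for real coordinates, and the one from \cite{YFHS11} holds for arbitrary axis-aligned rectangles.}
\label{tab:results}
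\end{table}

Table \ref{tab:results} lists our bounds. The main result is its first line, Theorem \ref{thm:main}. Compared with the known reductions from OMv, the bounds show which features make these problems hard.
\begin{itemize}
\item The largest empty disk can be maintained in subpolynomial time if its center is confined to a fixed rectangle. The problem is OMv-hard for a query rectangle \cite{DI21}, and for the convex hull of the points.
\item Whether disks cover a fixed rectangle can be maintained in subpolynomial time if they are congruent. The problem is OMv-hard for arbitrary disks \cite{DI21}.
\item The area of a union of axis-aligned squares can be maintained in polylogarithmic time if they are congruent. The problem is OMv-hard for arbitrary squares \cite{DI21}.
\end{itemize}
Our upper bounds are amortized and rely on bounded precision, and we make no attempt to control the constants. We do not know whether Theorem \ref{thm:main} extends to arbitrary real coordinates.

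\section{The general approach}\label{sec:approach}

An optimal disk centered in the interior of $B$ is held in place by the points on its boundary. If three of them form a fat triangle, a linear program finds the disk. Otherwise they lie in two small, nearly antipodal clusters $P$ and $Q$. The center is then on the curve equidistant from $P$ and $Q$, which is the merge curve of Shamos and Hoey \cite{SH75}.

We split this curve recursively. A piece along which the nearest point of $P$ (or of $Q$) stays the same reduces to a query on the $\alpha$-hull of the other cluster. We answer those queries in Section \ref{sec:arc}. For all other pieces we cache the answer (Section \ref{sec:band}). Section \ref{sec:main} combines all places and scales. We begin with the caching.

\subsection{A general caching scheme}

Maintaining a recursive computation by caching its subproblems is an old idea \cite{PT89,ABHVW04}. The usual analysis bounds the number of subproblems which one update can create. For us, a deletion can uncover a linear number of them. The next lemma shows that it is enough to bound what an \emph{insertion} creates, provided that we keep old entries in the cache. Its proof is the standard segment tree over time from offline dynamic algorithms (see \cite{EO85,DS91}). The tree appears only in the analysis, so the algorithm needs no knowledge of the future.

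Every object is stamped with its insertion time, and a reinserted object counts as a new one.

\begin{lemma}\label{lem:cache}
Let $\mathcal N$ assign a finite set to every finite set of objects. Suppose that $\mathcal N(\emptyset)=\emptyset$ and $|\mathcal N(T\cup\{s\})\setminus\mathcal N(T)|\le\Delta$ for all $T$ and $s$. If $S_1,\dots,S_m$ are the sets produced by $m\ge 2$ insertions and deletions starting from $\emptyset$, then
$\left|\bigcup_t\mathcal N(S_t)\right|=O(\Delta m\log m)$.
\end{lemma}
\begin{proof}
Take a balanced binary tree with leaves $1,\dots,m$. Write the lifetime of each object as a disjoint union of $O(\log m)$ subtrees, and assign the object to their roots. For a node $v$, let $T_v$ consist of the objects assigned to $v$ or its ancestors. Then $T_v=S_t$ at the leaf $t$. We get $T_v$ from the set of the parent (from $\emptyset$ at the root) by inserting the objects assigned to $v$. Hence every element of every $\mathcal N(S_t)$ is created by one of these $O(m\log m)$ insertions.
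\end{proof}

To recognize a subproblem we have met before, we use the \emph{fingerprint} of a set of objects: its size together with its latest stamp.

\begin{lemma}\label{lem:finger}
Fix a property of objects. The sets of present objects having this property at two times $t<t'$ are equal if and only if their fingerprints are equal.
\end{lemma}
\begin{proof}
Suppose the fingerprints are equal. Each member of the later set was inserted by time $t$ and is still present at time $t'$, so it belongs to the earlier set. The two sets have the same size.
\end{proof}

Our properties are ranges of abscissae, so an augmented search tree gives fingerprints in $O(\log n)$ time. Caches are search trees as well. After every $n$ updates we discard everything and reinsert the present objects. This costs a constant factor in amortized time and lets us assume $m\le 2n$.

\subsection{An example: Klee's Measure Problem with Unit Squares}\label{sec:klee}

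\subparagraph*{Klee's Measure Problem with Unit Squares:} Maintain the area of the union of a dynamic set of axis-aligned squares with a common integer side-length $\sigma$.

\begin{theorem}\label{thm:klee}
Klee's Measure Problem with Unit Squares can be solved with $\polylog n$ amortized update time.
\end{theorem}
\begin{proof}
Cut the plane into square cells of side $\sigma$. An update affects at most four cells, so we consider a single cell and divide it into $\sigma$ columns of width $1$. Every square meeting the cell contains one of its corners. We pick such a corner and call it the \emph{type} of the square. For each type, record the largest height that one square of this type covers in each column. This gives monotone functions $f_1,f_2$ for the bottom corners and $f_3,f_4$ for the top corners, which we can evaluate in $O(\log n)$ time. The covered area is the sum over all columns of
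\[\min\bigl(\sigma,\ \max(f_1,f_2)+\max(f_3,f_4)\bigr).\]
As $f_1-f_2$ and $f_3-f_4$ are monotone, binary search reduces this to at most three sums of $\min(\sigma,f+g)$ over ranges of columns, with $f\in\{f_1,f_2\}$ and $g\in\{f_3,f_4\}$.

Fix an implicit balanced binary tree on the columns and call its nodes \emph{blocks}. A range is a union of $O(\log n)$ blocks. The \emph{description} of $f$ on a block $I$ consists of its values at the two ends of $I$ and the set of squares of its type which cover some but not all columns of $I$. It determines $f$ on $I$, and Lemma \ref{lem:finger} lets us use it as a key.

Insert a square $s$, and suppose that the description of $f$ on $I$ changes and that $f$ is not constant on $I$ afterwards. Then either $s$ covers some but not all columns of $I$, or the height of $s$ lies strictly between the old values of $f$ at the ends of $I$. Each case occurs for at most one block per level.

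To sum $f$ over a block, we answer directly if $f$ is constant there. Otherwise we look up the block and its description in a cache. If they are absent, we recurse on both children and store the result. To sum $\min(\sigma,f+g)$ over a block where neither function is constant, we do the same with both descriptions in the key. If one of them is constant, binary search reduces the task to a range sum of the other.

Let $\mathcal N$ be the set of keys of all blocks that are eligible for caching. We have shown that Lemma \ref{lem:cache} applies with $\Delta=O(\log n)$. Each update, and each new cache entry, accounts for $\polylog n$ time.
\end{proof}

\section{Arc queries on a dynamic $\alpha$-hull}\label{sec:arc}

From now on $w=1/1000$. In this section $Q$ is a dynamic subset of the box $[-w,w]\times[-1-w,-1+w]$, whose coordinates have a fixed common denominator $n^{O(1)}$. Let $Q^+$ be $Q$ together with the two \emph{sentinels} $(\pm1/10,-1)$.

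An \emph{arc} with radius $\rho$ and \emph{axis} $u$ is a function $x\mapsto v-\sqrt{\rho^2-(x-u)^2}$ on $[-1/10,1/10]$. We call it a \emph{$\rho$-arc} if $\rho\in[0.9,1.1]$ and $|u|\le1/2$. Its slope then lies in $[-1,1]$. An arc is \emph{free} if no point of $Q^+$ is strictly above it.

\begin{lemma}\label{lem:arcs}
\begin{enumerate}
\item[(a)] If two $\rho$-arcs $\alpha,\alpha'$ have axes $u<u'$, then $\alpha-\alpha'$ is strictly increasing.
\item[(b)] Let $\alpha',\alpha$ be arcs with radii $\rho'<\rho$ in $[0.9,2.2]$ and slopes in $[-1,1]$, which are tangent at abscissa $x_0$. Then $\alpha'\ge\alpha$ and $\alpha'(x)-\alpha(x)=\Theta((\rho-\rho')(x-x_0)^2)$, with absolute constants.
\end{enumerate}
\end{lemma}
\begin{proof}
The slope of an arc is $\phi((x-u)/\rho)$, where $\phi(t)=t/\sqrt{1-t^2}$. As $\phi$ increases, we get (a). In (b) the two slopes are $\phi(t_0+(x-x_0)/\rho')$ and $\phi(t_0+(x-x_0)/\rho)$ for a common $t_0$. We have $1\le\phi'\le3$ wherever $|\phi|\le1$, and we integrate the difference from $x_0$.
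\end{proof}

Let $\rho\in[0.9,1.1]$ be a grid value; we call these \emph{grid radii}. For $u\in[-1/5,1/5]$, consider the lowest free $\rho$-arc with axis $u$. Its center has height
\[E(u)=\max_{q\in Q^+}\Bigl(q_y+\sqrt{\rho^2-(u-q_x)^2}\Bigr)\in[-1/2,1/2],\]
and it touches the points which attain the maximum. At $u=-1/5$ it touches only the left sentinel, because $\sqrt{\rho^2-0.1^2}-\sqrt{\rho^2-0.199^2}>w$. At $u=1/5$ it touches only the right one. By Lemma \ref{lem:arcs}(a), the touched points move to the right as $u$ grows.

This yields a sequence of \emph{vertices} from one sentinel to the other, in which consecutive vertices lie on a common free arc. The part of this arc between them is an \emph{edge}. The edges form the graph of a function $H_\rho$, which is the top of an $\alpha$-hull in the sense of Edelsbrunner, Kirkpatrick and Seidel \cite{EKS83}. By Lemma \ref{lem:arcs}(a), a $\rho$-arc on or above both ends of an edge is on or above the whole edge. Hence $H_\rho$ is the pointwise minimum of the free $\rho$-arcs. No $\rho$-arc contains three points of $Q^+$, so the vertices are exactly the points of $Q^+$ on $H_\rho$.

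\subparagraph*{Arc Queries:} Maintain $Q$ to support the following query. We are given a closed interval $X\subseteq[-w,w]$ with short endpoints, a grid radius $\rho$, and a short $a$ which is \emph{admissible} for $\rho$, meaning $|a|\le\rho/10-w$. We must approximate
\[\Phi(X,a,\rho)=\min_{x\in X}\Bigl(H_\rho(x)+\sqrt{4\rho^2-(x-a)^2}\Bigr).\]

In other words, we raise an arc of radius $2\rho$ with axis $a$ until it meets $H_\rho$ over $X$. The difficulty is that $\rho$ is part of the query.

\begin{theorem}\label{thm:arc}
Arc Queries can be answered with additive error $n^{o(1)}\eta$, using $\tau^{O(1)}$ query time, $\tau^{O(1)}$ amortized update time and $\tau^{O(1)}$ space per point.
\end{theorem}

We first establish two properties of the hull.

\begin{lemma}\label{lem:grow}
Let $\rho'<\rho$ be grid radii, and let an edge of $H_\rho$ of horizontal extent $\ell$ lie over $x$. Then
\[0\le H_\rho(x)-H_{\rho'}(x)\le O((\rho-\rho')\ell^2).\]
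In particular, every vertex of $H_\rho$ is a vertex of $H_{\rho'}$.
\end{lemma}
\begin{proof}
Take the free arc which supports this edge, and the arc of radius $\rho'$ tangent to it at $x$. The second is above the first, so it is free. This gives the lower bound.

Next take an arc $\alpha'$ which supports an edge of $H_{\rho'}$ over $x$, and the arc $\alpha$ of radius $\rho$ tangent to it at $x$. The axis of $\alpha$ has absolute value at most $0.1+0.3\cdot 11/9<1/2$, so $\alpha$ is a $\rho$-arc. The arc $\alpha'$ is on or above both ends of the given edge of $H_\rho$. By Lemma \ref{lem:arcs}(b), the same holds for $\alpha$ after raising it by $O((\rho-\rho')\ell^2)$. It is then on or above the whole edge.
\end{proof}

\begin{lemma}\label{lem:edge}
Given a nearest neighbor structure for $Q^+$, a grid radius $\rho$ and a short $x\in[-w,w]$, we can find the edge of $H_\rho$ immediately to the right (or left) of $x$ in $\polylog n$ time.
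\end{lemma}
\begin{proof}
Let $u$ be short. For $v\ge-1/2$, we have $v<E(u)$ if and only if $d((u,v),Q^+)<\rho$. Bisect on $v$ for $O(\log n)$ steps, and let $v$ be the lower end of the final interval. By Fact \ref{fact:sep}, any point at distance less than $\rho$ from $(u,v)$ attains the maximum in $E(u)$. We thus find a touched point for $u$.

Now bisect on $u$, keeping $u^-<u^+$ with touched points $q^-,q^+$ such that $q^-_x\le x<q^+_x$. The axes of the edges between $q^-$ and $q^+$ are distinct and lie in $[u^-,u^+]$. By Fact \ref{fact:sep}, only one edge remains after $O(\log n)$ steps. The other side is symmetric.
\end{proof}

\subsection{The tree}

Let $b=\lceil\tau\rceil$. Split $[-w,w]$ recursively into $b$ equal intervals, until no interval can hold two distinct abscissae of points. The depth is $D=O(\log n/\log b)$. A point on the boundary of two children is assigned to the right one. We store the nonempty nodes. Each has a nearest neighbor structure for its points and the sentinels, and these define its own functions $H_\rho$ and $\Phi$. We answer queries at every node, for subintervals $X$ of its interval.

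Fix a node, and let $X_1,\dots,X_b$ be the closed intervals of its children. Assume that the children answer queries with error at most $\delta\ge\eta$. A child is \emph{live} at $\rho$ if one of its points is a vertex of the hull of the node. Lemma \ref{lem:edge} lets us test this.

\begin{lemma}\label{lem:restricted}
If $X\subseteq X_j$, then $\Phi(X,a,\rho)$ can be computed with error at most $\delta$ using $\polylog n$ time and at most one query to child $j$. No query is made if the child is a leaf or is not live.
\end{lemma}
\begin{proof}
Find the first and last edges over $X$. Over an edge with axis $u$, the only possible critical point of the function to minimize is $x=2u-a$, so we handle these two edges directly. Suppose that something remains. It is an interval between two vertices in the interior of $X_j$. The edges over it join points of child $j$, and their arcs are free for that child. The hulls of the node and the child therefore agree on this interval, and we query the child.
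\end{proof}

We cannot afford to query all live children. We will divide them into $O(\log b)$ groups and query two per group.

By Lemma \ref{lem:grow}, a child which stops being live as $\rho$ grows never becomes live again. The grid radii thus split into at most $b+1$ intervals, called \emph{phases}, on each of which the set of live children is constant. We find them by binary search.

Fix a phase and set aside the first and last live children. For any other live child $j$, its \emph{span} is the smallest interval containing the intervals of the previous and next live children. Let $\ell_j$ be its length. Throughout the phase, every $x\in X_j$ lies under an edge of extent at most $\ell_j$.

\begin{lemma}\label{lem:groups}
For any constant $K$, these children can be divided into $O(\log b)$ groups so that distinct members $j,k$ of a group satisfy $d(X_j,X_k)\ge K\ell_j$.
\end{lemma}
\begin{proof}
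Form $O(\log b)$ classes, each with lengths $\ell_j$ in a range $[L,2L)$. Consider $t$ consecutive members of a class, from $j$ to $k$. Their spans lie in an interval of length $d(X_j,X_k)+4L$, and no point is in more than four spans. Hence $tL\le4(d(X_j,X_k)+4L)$. It suffices to split each class by rank modulo $\lceil 8K\rceil+16$.
\end{proof}

Write $f_j(a,\rho)=\Phi(X_j,a,\rho)$, and let $x_j$ be the midpoint of $X_j$. Each $f_j$ is $1$-Lipschitz in $a$. The next lemma is the reason why two queries per group suffice. Part (b) says that a child which beats the rest of its group keeps doing so along an explicit line in the $(a,\rho)$-plane.

\begin{lemma}\label{lem:mono}
If $K$ is large enough, the following holds for distinct members $j,k$ of a group.
\begin{enumerate}
\item[(a)] If $j<k$, then $f_k(a,\rho)-f_j(a,\rho)$ is nondecreasing in $a$.
\item[(b)] Let $\rho'<\rho$ belong to the phase, let $a'$ be admissible for $\rho'$, and put $a=x_j+(a'-x_j)\rho/\rho'$. Then $a$ is admissible for $\rho$, and
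\[f_k(a,\rho)-f_j(a,\rho)\ge f_k(a',\rho')-f_j(a',\rho').\]
\end{enumerate}
\end{lemma}
\begin{proof}
In both parts we show that the function minimized in $\Phi$ increases at least as much at every point of $X_k$ as at every point of $X_j$. For (a), this holds because the derivative of $\sqrt{4\rho^2-(x-a)^2}$ with respect to $a$ is increasing in $x$.

For (b), first note that $|a|\le|a'|\rho/\rho'+w(\rho/\rho'-1)\le\rho/10-w$. An arc with radius $2\rho'$ and axis $a'$ has the same slope at $x_j$ as one with radius $2\rho$ and axis $a$. By Lemma \ref{lem:arcs}(b),
\[\sqrt{4\rho^2-(x-a)^2}-\sqrt{4\rho'^2-(x-a')^2}=C+\Theta((\rho-\rho')(x-x_j)^2),\]
where $C$ does not depend on $x$. Add $H_\rho(x)-H_{\rho'}(x)$ and apply Lemma \ref{lem:grow}. The total increase is at most $C+O((\rho-\rho')\ell_j^2)$ on $X_j$, and at least $C+\Omega((\rho-\rho')K^2\ell_j^2)$ on $X_k$.
\end{proof}

\subsection{Two candidates per group}

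Let $G$ be a sequence of consecutive members of a group. We say that $j\in G$ is \emph{$\beta$-best} at $(a,\rho)$ if $f_j(a,\rho)\le f_k(a,\rho)+\beta$ for all $k\in G$.

\begin{lemma}\label{lem:two}
Using $O(b^2\log^2n)$ evaluations of the functions $f_j$, each with error at most $\delta$, we can build a table of size $O(b)$ with the following property. Given $\rho$ in the phase and an admissible $a$, it yields in $b\polylog n$ time at most two members of $G$, one of which is $6\delta$-best at $(a,\rho)$.
\end{lemma}
\begin{proof}
We first describe a test for a given $j$ and $\rho$. If it succeeds, it returns an admissible value at which $j$ is $6\delta$-best. If it fails, $j$ is not $0$-best at any admissible value. Omitting $\rho$, let
\[L(a)=\min_{i\in G,\,i<j}f_i(a)-f_j(a),\qquad R(a)=\min_{k\in G,\,k>j}f_k(a)-f_j(a),\]
where an empty minimum is $+\infty$. By Lemma \ref{lem:mono}(a), $L$ is nonincreasing and $R$ is nondecreasing. With at most $b$ evaluations we get estimates $\tilde L(a),\tilde R(a)$ with error at most $2\delta$.

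Divide the admissible interval into steps of length at most $\eta$. The test fails if $\tilde R<-2\delta$ at the right end. Otherwise, bisection finds a division point $a^+$ with $\tilde R(a^+)\ge-2\delta$ which is either the left end or has a predecessor with $\tilde R<-2\delta$. (This does not require $\tilde R$ to be monotone.) The test succeeds if and only if $\tilde L(a^+)\ge-4\delta$, and then $j$ is $6\delta$-best at $a^+$.

Suppose that $j$ is $0$-best at an admissible $a$. Then $R\ge0$ from $a$ onwards, so $a^+$ is found and $a^+\le a+\eta$. Thus $L(a^+)\ge L(a)-2\eta\ge-2\delta$, and the test succeeds.

For each $j$, we now bisect over the radii of the phase. If the test fails at the largest one, set $\rho_j=\infty$. Otherwise we find a radius $\rho_j$ at which it succeeds, with a value $a_j$, such that $\rho_j$ is the smallest radius of the phase or the test fails at its predecessor. The table stores $\rho_j$ and $a_j$. By Lemma \ref{lem:mono}(b):
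\begin{itemize}
\item for $\rho<\rho_j$, the child $j$ is not $0$-best at any admissible value;
\item for $\rho\ge\rho_j$, it is $6\delta$-best at $a_j(\rho)=x_j+(a_j-x_j)\rho/\rho_j$.
\end{itemize}

Given $(a,\rho)$, consider only the members with $\rho_j\le\rho$. Return the smallest $j$ with $a_j(\rho)\le a$ and the largest $j$ with $a_j(\rho)\ge a$, when they exist. To see that this works, let $k$ be $0$-best at $(a,\rho)$, so that $\rho_k\le\rho$. If $a_k(\rho)\le a$, the first candidate $j$ exists and $j\le k$. Lemma \ref{lem:mono}(a) gives
\[f_k(a,\rho)-f_j(a,\rho)\ge f_k(a_j(\rho),\rho)-f_j(a_j(\rho),\rho)\ge-6\delta.\]
If $a_k(\rho)\ge a$, the symmetric argument applies to the second candidate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arc}]
Each node stores its phases, the groups of each phase, and the table of Lemma \ref{lem:two} for each sequence of consecutive members of a group. There are $O(b^3)$ tables.

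Consider a query $(X,a,\rho)$. We apply Lemma \ref{lem:restricted} to the parts of $X$ in the children which are not live, in the first and last live children, and in the children containing an endpoint of $X$. In each group, the members contained in $X$ are consecutive, and we evaluate only the two candidates from their table. We return the smallest value found.

The error is at most $7\delta$, so at the root it is at most $7^D\eta=n^{o(1)}\eta$. A query spends $b\polylog n$ time at a node and makes $O(\log b)$ recursive queries. The total is $b\cdot O(\log b)^D\polylog n=\tau^{O(1)}$.

An update changes the point sets along one path of the tree. We update their nearest neighbor structures and recompute their phases, groups and tables from the bottom up. This costs $Db^5\polylog n$ queries, which is $\tau^{O(1)}$ time. Each point belongs to $D+1$ nodes, which gives the space bound.
\end{proof}

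\section{Empty disks between two clusters}\label{sec:band}

Let $Q$ be as before, and let $P$ be a second such set, in the box $[-w,w]\times[1-w,1+w]$. Queries are made only when both are nonempty. Let $B$ be a fixed convex polygon with $O(1)$ vertices and short coordinates.

The bisector of $p\in P$ and $q\in Q$ is the graph of a linear function $\lambda_{pq}$. Its slope, and its values on $[-w,w]$, lie in $[-2w,2w]$. For $u\in[-w,w]$, the only point with abscissa $u$ which is equidistant from $P$ and $Q$ is
\[c(u)=\Bigl(u,\ \min_{p\in P}\max_{q\in Q}\lambda_{pq}(u)\Bigr).\]
Points above it are closer to $P$, and points below it are closer to $Q$. Let $r(u)\in[0.99,1.01]$ be the common distance, and let $\mathcal D(u)$ be the open disk with center $c(u)$ and radius $r(u)$. Both $c$ and $r$ are $2$-Lipschitz. The points of $P\cup Q$ on the boundary of $\mathcal D(u)$ are its \emph{contacts}.

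Let $\Gamma$ be the set of grid values in $[-w,w]$. For $u\in\Gamma$ there is exactly one contact $p(u)\in P$ and one contact $q(u)\in Q$. We find them in $\polylog n$ time by bisecting on the height of $c(u)$ with nearest neighbor queries. By Fact \ref{fact:sep}, these queries return the contacts after $O(\log n)$ steps. We then know $c(u)$ exactly.

\subparagraph*{Two-Cluster Queries:} Maintain $P$ and $Q$. Given a range of $\Gamma$, find among its elements $u$ with $c(u)\in B$ one which approximately maximizes $r(u)$, or report that there is none.

\begin{theorem}\label{thm:band}
Two-Cluster Queries can be answered with additive error $n^{o(1)}\eta$, in $\tau^{O(1)}$ amortized time per update or query.
\end{theorem}

\begin{lemma}\label{lem:order}
Let $u<u'$.
\begin{enumerate}
\item[(a)] The upper boundaries of $\mathcal D(u)$ and $\mathcal D(u')$ meet over $[-w,w]$, and so do the lower boundaries.
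\item[(b)] In each of $P$ and $Q$, the abscissa of a contact of $\mathcal D(u)$ is at most that of a contact of $\mathcal D(u')$.
\item[(c)] $\mathcal D(u')\cap\{x<-w\}\subseteq\mathcal D(u)$ and $\mathcal D(u)\cap\{x>w\}\subseteq\mathcal D(u')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each upper boundary passes through a point of $P$, which is on or above the other upper boundary. So they meet over $[-w,w]$, and likewise for the lower boundaries.

The power of a point with respect to $\mathcal D(u')$, minus its power with respect to $\mathcal D(u)$, is an affine function. It vanishes on the line through the two meeting points, and its coefficient of $x$ is $-2(u'-u)<0$. Thus $\mathcal D(u')$ is contained in $\mathcal D(u)$ to the left of this line, and the reverse holds to its right. The parts of either disk with $x<-w$ and with $x>w$ are respectively left and right of the common chord, which gives (c). Contacts of $\mathcal D(u)$ are on or left of the line and contacts of $\mathcal D(u')$ are on or right of it. Their abscissae are therefore separated by that of the corresponding meeting point, which gives (b).
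\end{proof}

Call an interval $J=[u_1,u_2]$ with $u_1,u_2\in\Gamma$ a \emph{fan} if $p(u_1)=p(u_2)$ or $q(u_1)=q(u_2)$. We treat the first case, with $p=p(u_1)$; the second is its mirror image. Among points of $P$ with equal abscissa, only the lowest can be a contact. By Lemma \ref{lem:order}(b), $p$ is thus a contact for every real $u\in J$, and the contacts in $Q$ have their abscissae in $X=[q(u_1)_x,q(u_2)_x]$. Let $r_J=\max_{u\in J}r(u)$.

\begin{lemma}\label{lem:fan}
Let $\rho>\max(r(u_1),r(u_2))$ be a grid radius.
\begin{enumerate}
\item[(a)] If $\Phi(X,p_x,\rho)\le p_y$, then $r_J\ge\rho$.
\item[(b)] If $r_J\ge\rho$, then $\Phi(X,p_x,\rho)\le p_y-2(r_J-\rho)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $|v|\le1/5$, let $\kappa_v$ be the $\rho$-arc with axis $v$ whose center is below $p$ and at distance $\rho$ from it. If $v\in J$ and $\rho>r(v)$, this center is strictly below $c(v)$. It is then closer than $\rho$ to each contact of $\mathcal D(v)$ in $Q$, so these contacts are strictly above $\kappa_v$.

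Let $x\in X$ attain $\Phi$, and let $\alpha$ be a free arc supporting an edge over $x$, with axis $u$. Every point of $\kappa_v$ is within $2\rho$ of $p$. Hence, for every $v$,
\[\alpha(x)\le p_y-\sqrt{4\rho^2-(x-p_x)^2}\le\kappa_v(x).\]
If $u\le u_1$, Lemma \ref{lem:arcs}(a) gives $\alpha\le\kappa_{u_1}$ on $[-1/10,x]$. Then $q(u_1)$ is strictly above $\alpha$, which is impossible. Similarly $u\ge u_2$ is impossible, so $u\in J$. The arcs $\alpha$ and $\kappa_u$ differ by a constant, so $\kappa_u\ge\alpha$ and $\kappa_u$ is free. By the first paragraph, $r(u)\ge\rho$.

(b) The maximum $r_J$ is attained at an interior point $u$ of $J$. Let $z$ be the point of the boundary of $\mathcal D(u)$ opposite to $p$. We claim that $z_x\in X$. If not, all contacts in $Q$ are strictly on one side of the diameter $pz$. Move $c(u)$ slightly towards the other side, perpendicularly to $pz$, to a point $c'$. The distances to these contacts grow at first order, and the distance to $p$ grows at second order. So $c'$ is closer to $p$ than to $Q$, and lies above $c(c'_x)$. Then $r(c'_x)>|c'-p|>r_J$, a contradiction.

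The lower boundary of $\mathcal D(u)$ is on or above all of $Q$. Between a contact and $x=\pm1/10$ it rises by at least $(0.099^2-4w^2)/2.2>w$, so it also passes above the sentinels. As $\rho\le r_J$, the $\rho$-arc tangent to it at $z$ is free, and $H_\rho(z_x)\le z_y$. With $\xi=z_x-p_x$, we conclude that
\[\Phi(X,p_x,\rho)\le p_y-\sqrt{4r_J^2-\xi^2}+\sqrt{4\rho^2-\xi^2}\le p_y-2(r_J-\rho).\qedhere\]
\end{proof}

We keep the structure of Theorem \ref{thm:arc} for $Q$ and for the mirror image of $P$. Let $\delta=n^{o(1)}\eta$, with $\delta\ge\eta$, bound their error.

\begin{lemma}\label{lem:fanquery}
A Two-Cluster Query on a fan can be answered with error $O(\delta\log n)$ in $\tau^{O(1)}$ time.
\end{lemma}
\begin{proof}
First ignore $B$. Accept a grid radius $\rho$ if $\rho\le\max(r(u_1),r(u_2))$, or if the estimate of $\Phi(X,p_x,\rho)$ is at most $p_y-\delta$. Note that $p_x$ is admissible. By Lemma \ref{lem:fan}, acceptance implies $r_J\ge\rho$ and rejection implies $r_J<\rho+\delta$. The smallest grid radius is accepted and the largest is rejected, so bisection gives $r_J$ up to $O(\delta)$.

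Split $J$ at its middle grid value into two fans, and keep the one with the larger estimate. After $O(\log n)$ rounds at most two adjacent grid values remain, and either one satisfies $r(u)\ge r_J-O(\delta\log n)$.

It remains to enforce $c(u)\in B$. On $J$, the height of $c(u)$ is $\max_q\lambda_{pq}(u)$, a convex function. Each side of $B$ thus constrains the sign of a convex or concave function of $u$. On $\Gamma\cap J$, we find its extremum by binary search on consecutive differences, and its sign changes by two more binary searches. The grid values with $c(u)\in B$ therefore form $O(1)$ ranges, which we can compute. Each of them is a fan.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:band}]
Fix an implicit balanced binary tree on $\Gamma$, and call its nodes blocks. A block $I=[u_1,u_2]$ which is not a fan is \emph{mixed}. Its \emph{support} $\Sigma$ consists of the points of $P$ with abscissa in $[p(u_1)_x,p(u_2)_x]$ and the points of $Q$ with abscissa in $[q(u_1)_x,q(u_2)_x]$. By Lemma \ref{lem:order}(b), $\Sigma$ contains the contacts of $\mathcal D(u)$ for all $u\in I$. These disks are therefore the same for $\Sigma$ as for $P\cup Q$, and an answer for $I$ is valid whenever $I$ has support $\Sigma$.

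The key of a mixed block consists of $I$, the two ranges of abscissae, and the fingerprints of $P$ and $Q$ in these ranges. The pair $(I,\Sigma)$ determines the key, and by Lemma \ref{lem:finger} the key determines the pair.

We split a query into $O(\log n)$ blocks and solve fans by Lemma \ref{lem:fanquery}. For a mixed block we look up its key in a cache. If it is absent, we recurse on both children and store the better answer. Values of $r$ are compared exactly, so errors do not accumulate. The number of blocks visited is $O(\log n)$ plus twice the number of new cache entries.

Let $\mathcal N(P\cup Q)$ be the set of pairs $(I,\Sigma)$ over all mixed blocks, or $\emptyset$ if $P$ or $Q$ is empty. Insert a point $s$, say into $P$, and consider a pair $(I,\Sigma)$ present afterwards. If $s\notin\Sigma$, then $s$ is not a contact at either end of $I$, and the same pair was present before. If $s\in\Sigma$, then $s_x\in[p(u_1)_x,p(u_2)_x]$. For the mixed blocks of one level, these intervals have positive length and, by Lemma \ref{lem:order}(b), disjoint interiors. At most two of them contain $s_x$. Lemma \ref{lem:cache} thus applies with $\Delta=O(\log n)$, and there are $O(\log^2n)$ cache entries per update.
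\end{proof}

\section{Largest Empty Disk in a Fixed Region}\label{sec:main}

\subparagraph*{Largest Empty Disk in a Fixed Region:} Let $B$ be a fixed polygon with $O(1)$ vertices. Maintain a point set $S$ under insertions and deletions and, whenever $S\neq\emptyset$, a point $c^*\in B$ which maximizes $d(c^*,S)$, together with $d(c^*,S)^2$.

\begin{theorem}\label{thm:main}
Largest Empty Disk in a Fixed Region can be solved exactly and deterministically with $2^{O(\sqrt{\log n\log\log n})}$ amortized update time and $n^{1+o(1)}$ space.
\end{theorem}

By triangulating, we assume that $B$ is a triangle. Let $r^*=d(c^*,S)$. Then $r^*\le2U$. Also $r^*\ge1/2$, as witnessed by the midpoint of two consecutive integer points on a side of $B$. We call the points of $S$ at distance $r^*$ from $c^*$ its contacts. Let $\epsilon_0=w/100$ and $\epsilon_1=\epsilon_0^3/12$.

\begin{lemma}\label{lem:cases}
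If $c^*$ is in the interior of $B$, then it has at least three contacts, and one of the following holds.
\begin{itemize}
\item (Fat case) Three contacts span a triangle with inradius at least $\epsilon_1r^*$.
\item (Thin case) There is a contact $s$ such that every contact is within $3\epsilon_0r^*$ of $s$ or of $2c^*-s$, and both possibilities occur.
\end{itemize}
\end{lemma}
\begin{proof}
If the contacts lay in a closed halfplane with $c^*$ on its boundary, moving $c^*$ directly away from it would increase $d(c^*,S)$. So $c^*$ is in the interior of their convex hull.

Suppose that three contacts are pairwise at least $\epsilon_0r^*$ apart. Their triangle has area at least $(\epsilon_0r^*)^3/(4r^*)$ and semiperimeter at most $3r^*$, which gives the fat case.

Otherwise let $s,s'$ be a farthest pair of contacts. They are at least $r^*$ apart, so every contact is within $\epsilon_0r^*$ of one of them. Hence $c^*$ is within $\epsilon_0r^*$ of the chord $ss'$. The distance from $s'$ to $2c^*-s$ is twice the distance from $c^*$ to this chord, which gives the thin case.
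\end{proof}

\begin{lemma}\label{lem:round}
There is a $\gamma=n^{-O(1)}$, independent of $\eta$, such that from any $c\in B$ with $\polylog n$ bits and $d(c,S)\ge r^*-\gamma$, we can compute an optimal center with $\polylog n$ time and nearest neighbor queries.
\end{lemma}
\begin{proof}
Let $\Vor(s)$ be the Voronoi cell of $s\in S$. By convexity, $r^*$ is attained at a vertex of some polygon $\Vor(s)\cap B$. All such vertices have short coordinates. By Fact \ref{fact:sep} we can choose $\gamma<1/2$ so that every such vertex $v$ with $d(v,S)\ge r^*-\gamma$ is optimal.

Let $s$ be a nearest neighbor of $c$. Use Fact \ref{fact:lp} to find a vertex $v$ of $\Vor(s)\cap B$ which is extreme in the direction $c-s$. Nearest neighbor queries provide the separation oracle. Then $d(v,S)=|v-s|\ge|c-s|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We maintain a collection of \emph{candidates} $c\in B$, each with a \emph{score} which is at most $d(c,S)$, in a priority queue. We will ensure that some score is at least $r^*-\gamma$. After each update we apply Lemma \ref{lem:round} to the candidate with the highest score.

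\emph{The boundary.} Parametrize a side of $B$ linearly. Along it, the squared distance to a point of $S$ is a fixed convex quadratic plus a linear function. Thus $d(\cdot,S)$ is maximized at an end of the side or at a vertex of the lower envelope of these linear functions. The structure of Overmars and van Leeuwen \cite{OvL81} keeps these vertices in order in a balanced tree, using $O(\log n)$ splits and joins per update. Storing subtree maxima gives the best point of the side in $\polylog n$ time. It is a candidate, with score $d(c,S)$. We may now assume that $c^*$ is interior to $B$.

\emph{Frames.} A \emph{scale} is a number $R=2^k(1+i\epsilon_1)$ with integers $-1\le k\le\log_2U+1$ and $0\le i<1/\epsilon_1$. Fix a finite set of rational unit vectors which is $\epsilon_1$-dense in the unit circle. A \emph{frame} consists of a scale $R$, a point $o\in\epsilon_1R\,\Z^2$ and a vector $e$ from this set. It defines coordinates with origin $o$, unit length $R$ and upward direction $e$. In these coordinates, input points have a common denominator $n^{O(1)}$.

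A frame keeps the set $T$ of points of $S$ within $6R$ of $o$, with a nearest neighbor structure. A point belongs to $O(\log n)$ frames, and we create a frame when it first receives a point. Whenever $T$ changes, the frame withdraws its candidates and, if $T\ne\emptyset$, proposes at most two new ones. They lie in $B$ and within $3R$ of $o$, and have score $\min(d(c,T),2R)$. This is at most $d(c,S)$, whatever happens outside $T$.

In the analysis below, $R$ is a scale with $R\le r^*\le(1+\epsilon_1)R$.

\emph{The fat case.} The first candidate of a frame maximizes
\[\min_{s\in T}\bigl(|s-c|^2-|o-c|^2\bigr)\]
over the points $c\in B$ with $\|c-o\|_\infty\le2R$, if there are any. Each term is affine in $c$. This is a linear program in three variables, which nearest neighbor queries separate, and Fact \ref{fact:lp} applies after bounding the objective below by $-n^{O(1)}$.

In the fat case, some $o\in\epsilon_1R\,\Z^2$ lies in the interior of a triangle of contacts. In a frame with this $o$ and $R$, the point $c^*$ is feasible and all contacts are in $T$. For every $v\neq0$, one of the three contacts $s$ has $v\cdot(s-o)>0$. Moving from $c^*$ to $c^*+v$ decreases its term by $2v\cdot(s-o)$. So $c^*$ is the unique solution, and is a candidate with score $r^*$.

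\emph{The thin case.} We now use the coordinates of the frame. Let $P$ and $Q$ be the parts of $T$ in the two boxes of Section \ref{sec:band}. The frame keeps the structure of Theorem \ref{thm:band} for $P$, $Q$ and $B$.

In the thin case, let $s$ be the contact from Lemma \ref{lem:cases}. Some frame of scale $R$ has $c^*$ within $\epsilon_1$ of its origin, and $e$ within $\epsilon_1$ of the direction from $c^*$ to $s$. Call this frame \emph{good}. In it, all contacts are within $4\epsilon_0$ of $(0,\pm1)$, so the optimal disk is $\mathcal D(u^*)$ for some $|u^*|\le\epsilon_1$.

Over $[-w,w]$, the two boundaries of $\mathcal D(u^*)$ are within $w/2$ of the heights $\pm1$. The boundaries of any $\mathcal D(u)$ meet them by Lemma \ref{lem:order}(a), and all slopes there are at most $3w$ in absolute value. As $12w^2<w/2$, these boundaries stay in the two boxes. Consider a point of $T\setminus(P\cup Q)$ with $|x|\le w$. It is not between the boxes, because $\mathcal D(u^*)$ is empty. So it lies in no $\mathcal D(u)$.

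By Lemma \ref{lem:order}(c), the values $u$ for which $\mathcal D(u)$ contains a point of $T$ with $x<-w$ form an initial segment of $[-w,u^*)$. Those for which it contains a point with $x>w$ form a final segment of $(u^*,w]$. For all other values $\mathcal D(u)$ is empty. A nearest neighbor query at $c(u)$ distinguishes the three cases. Two binary searches thus find the range of $\Gamma$ on which $\mathcal D(u)$ is empty. We make a Two-Cluster Query on this range. If it returns $u$, the second candidate is $c(u)$.

Every frame with $P,Q\ne\emptyset$ runs this procedure. In a frame which is not good, the searches may return an arbitrary range or none. This is harmless, as scores are computed from $T$.

We check the candidate of the good frame. The point $c^*$ is a circumcenter, so its coordinates are short. By Fact \ref{fact:sep}, it is at distance at least $n^{-O(1)}$ from the boundary of $B$, and every point of $T\setminus(P\cup Q)$ is at distance at least $n^{-O(1)}$ from $\mathcal D(u^*)$. These bounds do not depend on $\eta$. If $\eta$ is small enough, the grid value $u_0$ closest to $u^*$ therefore has $c(u_0)\in B$ and $\mathcal D(u_0)$ empty. So the query returns an empty disk of radius at least $r(u_0)-n^{o(1)}\eta$. In the original coordinates its score is at least $r^*-Rn^{o(1)}\eta$, which is at least $r^*-\gamma$ for small enough $\eta=n^{-\Theta(1)}$.

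\emph{Cost.} An update affects $O(\log n)$ frames. Each performs $\polylog n$ amortized work and $O(1)$ operations of Theorem \ref{thm:band}. The amortized time is $\tau^{O(1)}$. Since we rebuild after every $n$ updates, the space is $n\tau^{O(1)}$.
\end{proof}

\section{Further results}

\subsection{Covering with Congruent Disks}\label{sec:cover}

\subparagraph*{Covering with Congruent Disks:} For a fixed polygon $B$ with $O(1)$ vertices, maintain a set of closed disks with a common radius $\rho$. After each update, report a point of $B$ outside all disks or state that there is none.

\begin{corollary}
Covering with Congruent Disks can be solved with $2^{O(\sqrt{\log n\log\log n})}$ amortized update time, even if $\rho$ may change at any time.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:main} to the centers. The disks cover $B$ if $r^*\le\rho$, and miss $c^*$ otherwise.
\end{proof}

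Agarwal, Cohen, Halperin and Mulzer \cite{ACHM19} maintain the entire boundary of a union of unit disks under insertions. Their update time depends on the number of changes to the boundary, which can be linear.

\subsection{Largest Empty Disk in the Convex Hull}\label{sec:hull}

\subparagraph*{Largest Empty Disk in the Convex Hull:} Maintain a point set $S$ together with the maximum of $d(c,S)$ over all $c$ in the convex hull of $S$.

\medskip
We show that this version is hard, by the column-and-row scheme of Dallant and Iacono \cite{DI21}. An edge of the hull takes the place of their query rectangle. Recall that in OMv we receive an $N\times N$ Boolean matrix $M$ and then $N$ vectors, and must output each Boolean product with $M$ before the next vector arrives. The OMv conjecture \cite{HKNS15} states that this takes $N^{3-o(1)}$ time.

\begin{theorem}\label{thm:hull}
If Largest Empty Disk in the Convex Hull can be solved with amortized update time $t(n)\ge1$, then OMv can be solved in $O(N^2\,t(O(N^2)))$ time. In particular, the OMv conjecture implies $t(n)\ge n^{1/2-o(1)}$.
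\end{theorem}
\begin{proof}
Let $h=10^5N^2$, $Z=100Nh$ and $L=4Z(N+1)$. For $1\le i,j\le N$, put
\[x_{ij}=4Zj+4hi,\qquad h_i=\sqrt{h^2-2Zi-2i^2}\in[0.99h,h].\]
Start with the $O(N^2)$ points $(0,0),(h,0),(2h,0),\dots,(L,0)$. Whenever $M_{ij}=1$, replace the three points with abscissae $x_{ij}-h$, $x_{ij}$ and $x_{ij}+h$ by the two points $(x_{ij}\pm h_i,-i)$. We call the interval between them the \emph{notch} $(i,j)$, and all points so far \emph{base points}.

Given a vector $v$, insert $z_j=(4Zj,Z/2)$ for every $j$ with $v_j=0$. To compute $(Mv)_k$, let $Y=Z+k$ and insert $(0,Y)$ and $(L,Y)$. The hull contains the segment between these two points and lies in $[0,L]\times[-N,Y]$. With $A=h^2+Y^2+k^2$, we have
\[h_i^2+(Y+i)^2=A-(i-k)^2.\]

Suppose that $M_{kj}=v_j=1$, and consider the center $(x_{kj},Y)$. The two points of the notch $(k,j)$ are at squared distance $A$. All other base points are at squared distance at least $4h^2+Y^2$, and the remaining points are at distance at least $3Z$. So the squared optimum is at least $A$.

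Suppose instead that $(Mv)_k=0$, and let $(x,y)\in[0,L]\times[-N,Y]$. If $x$ is in no notch, some base point is within $0.51h$ horizontally, and so at squared distance at most $0.27h^2+(Y+N)^2\le A-1$. If $x$ is in a notch $(i,j)$ with $i\ne k$, one of its two points is at squared distance at most $A-1$. If $x$ is in a notch $(k,j)$, then $v_j=0$ and $z_j$ is at distance less than $Z$. So the squared optimum is at most $A-1$.

The two bounds on the radius differ by at least $1/(4Z)$. We can thus round each $h_i$ to a multiple of $1/(100Z)$, then scale and translate to get nonnegative integer coordinates of size $N^{O(1)}$. We delete the two top points after each row, and the points $z_j$ after each vector. In total we make $O(N^2)$ updates.
\end{proof}

Independently of any conjecture, an analogue of Theorem \ref{thm:main} for this version would therefore multiply two $N\times N$ Boolean matrices in $N^{2+o(1)}$ time.

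\begin{thebibliography}{99}\small

\bibitem{ABHVW04} U.~A. Acar, G.~E. Blelloch, R.~Harper, J.~L. Vittes, and S.~L.~M. Woo. Dynamizing static algorithms, with applications to dynamic trees and history independence. In \emph{Proc. SODA}, 2004.

\bibitem{ACHM19} P.~K. Agarwal, R.~Cohen, D.~Halperin, and W.~Mulzer. Maintaining the union of unit discs under insertions with near-optimal overhead. In \emph{Proc. SoCG}, 2019. arXiv:1903.10943.

\bibitem{AV26} J.~Alman and V.~Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.

\bibitem{BFMS00} C.~Burnikel, R.~Fleischer, K.~Mehlhorn, and S.~Schirra. A strong and easily computable separation bound for arithmetic expressions involving radicals. \emph{Algorithmica}, 27(1):87--99, 2000.

\bibitem{Chan03} T.~M. Chan. Semi-online maintenance of geometric optima and measures. \emph{SIAM J. Comput.}, 32(3):700--716, 2003.

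\bibitem{Chan10} T.~M. Chan. A dynamic data structure for 3-D convex hulls and 2-D nearest neighbor queries. \emph{J. ACM}, 57(3):16, 2010.

\bibitem{Chan20} T.~M. Chan. Dynamic geometric data structures via shallow cuttings. \emph{Discrete Comput. Geom.}, 64(4):1235--1252, 2020.

\bibitem{DI21} J.~Dallant and J.~Iacono. Conditional lower bounds for dynamic geometric measure problems. arXiv:2112.10095, 2021.

\bibitem{DS91} D.~Dobkin and S.~Suri. Maintenance of geometric extrema. \emph{J. ACM}, 38(2):275--298, 1991.

\bibitem{EKS83} H.~Edelsbrunner, D.~G. Kirkpatrick, and R.~Seidel. On the shape of a set of points in the plane. \emph{IEEE Trans. Inf. Theory}, 29(4):551--559, 1983.

\bibitem{EO85} H.~Edelsbrunner and M.~H. Overmars. Batched dynamic solutions to decomposable searching problems. \emph{J. Algorithms}, 6(4):515--542, 1985.

\bibitem{Epp95} D.~Eppstein. Dynamic Euclidean minimum spanning trees and extrema of binary functions. \emph{Discrete Comput. Geom.}, 13:111--122, 1995.

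\bibitem{GLS88} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}, Chapter 6. Springer, 1988.

\bibitem{HKNS15} M.~Henzinger, S.~Krinninger, D.~Nanongkai, and T.~Saranurak. Unifying and strengthening hardness for dynamic problems via the online matrix-vector multiplication conjecture. In \emph{Proc. STOC}, pages 21--30, 2015.

\bibitem{OvL81} M.~H. Overmars and J.~van Leeuwen. Maintenance of configurations in the plane. \emph{J. Comput. Syst. Sci.}, 23(2):166--204, 1981.

\bibitem{Pat10} M.~P\u{a}tra\c{s}cu. Towards polynomial lower bounds for dynamic problems. In \emph{Proc. STOC}, pages 603--610, 2010.

\bibitem{PT89} W.~Pugh and T.~Teitelbaum. Incremental computation via function caching. In \emph{Proc. POPL}, pages 315--328, 1989.

\bibitem{SH75} M.~I. Shamos and D.~Hoey. Closest-point problems. In \emph{Proc. FOCS}, pages 151--162, 1975.

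\bibitem{Tou83} G.~T. Toussaint. Computing largest empty circles with location constraints. \emph{Int. J. Comput. Inf. Sci.}, 12(5):347--358, 1983.

\bibitem{YFHS11} H.~Y{\i}ld{\i}z, L.~Foschini, J.~Hershberger, and S.~Suri. The union of probabilistic boxes: Maintaining the volume. In \emph{Proc. ESA}, pages 591--602, 2011.

\end{thebibliography}

\end{document}
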